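\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bU}{\mathbf U}
\newcommand{\sA}{\mathsf A}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfd}{\mathsf d}
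\newcommand{\sff}{\mathsf f}
\newcommand{\sfg}{\mathsf g}
\newcommand{\sfm}{\mathsf m}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{\underline{#1}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\supp}{supp}

\title[Global-in-time KdV approximation for the FPUT system]
{Global-in-time Korteweg--de Vries approximation for the
Fermi--Pasta--Ulam--Tsingou system with well-prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We continue the Korteweg--de Vries (KdV) approximation of the infinite
Fermi--Pasta--Ulam--Tsingou (FPUT) lattice to $t=+\infty$. The potential is
any smooth one with a nonzero cubic term. The two KdV profiles belong to a
class that is dense in $L^2$ and contains solitons and radiation of arbitrary
size. For small lattice spacing $h$, we construct FPUT solutions that start
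$O(h^{2-\eps})$-close to these profiles and remain $O(h^{2-\eps})$-close in
$L^2$, for all $t\ge0$, to the two counter-propagating KdV waves with an
explicit correction. These solutions resolve into solitary waves and
radiation with a logarithmic phase. If there are no solitons, the uncorrected
KdV waves are accurate to $O(h)$ in the supremum norm for all $t\ge0$. The
proof rests on a two-scale representation of KdV radiation and on a local
energy for the linearized lattice that grows polynomially in time, uniformly
in $h$.
\end{abstract}

\maketitle

\section{Introduction}

The experiment of Fermi, Pasta, Ulam and Tsingou \cite{FPU} showed that long
waves in a weakly anharmonic chain keep their coherence far longer than
statistical mechanics suggests. Zabusky and Kruskal \cite{ZK} explained this
through the KdV equation, which governs such waves to leading order. On the
line, their explanation comes with a prediction. A localized KdV solution
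resolves into solitons and dispersive radiation \cite{ZM,AS,GT}, and the chain
should do the same, with nearly the same solitons and radiation. For the
integrable Toda lattice such asymptotics are known \cite{KT}. For other
potentials they are conjectured; see \cite{HK}.

We study the chain
\begin{equation}\label{chain}
\ddot q_n=V'(q_{n+1}-q_n)-V'(q_n-q_{n-1}),\qquad n\in\Z,
\end{equation}
with
\begin{equation}\label{V}
V\in C^\infty(\R),\qquad V(0)=V'(0)=0,\qquad V''(0)=V'''(0)=1.
\end{equation}
After rescaling, this covers every smooth potential with $V''(0)>0$ and
$V'''(0)\ne0$, including the $\alpha$-chain of \cite{FPU}.

The rigorous results relating \eqref{chain} to KdV are of two kinds. General
KdV waves were treated by Schneider and Wayne \cite{SW} on bounded intervals
of KdV time, and by Khan and Pelinovsky \cite{KP} on logarithmically long
ones. Hong, Kwak and Yang \cite{HKY}, Koch and Liu \cite{KL}, and Hong and
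Jang \cite{HJ} lowered the regularity of the data. Infinite time intervals
were reached by Friesecke and Pego \cite{FP1,FP2}, Hoffman and Wayne
\cite{HW}, and Mizumachi \cite{Mi1,Mi2}, but only near sums of solitary waves,
where the radiation is a small error. Our aim is to reach infinite time when
the radiation is as large as the solitons.

\subsection{Rescaled FPUT system}
For $h>0$, set
\[
r(t,hn)=h^{-2}(q_{n+1}-q_n)(t/h^3),\qquad
p(t,hn-\tfrac h2)=h^{-2}\dot q_n(t/h^3).
\]
We regard $u=(r,p)$ as one function on $\frac h2\Z$, equal to $r$ on $h\Z$
and to $p$ on $h\Z+\frac h2$. A pair of functions on $\R$ is sampled in the
same way, and a scalar $f$ in a lattice equation stands for $(f,0)$. With
\[
\nabla f(x)=\frac{f(x+\frac h2)-f(x-\frac h2)}h,\qquad
N(r)=\frac{V'(h^2r)-h^2r}{h^4}=\frac{r^2}2+\frac{h^2V_4}6r^3+\cdots,
\]
where $V_4=V^{(4)}(0)$, the chain becomes
\begin{equation}\label{FPUT}
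\pa_tu=h^{-2}\nabla u+\nabla N(r).
\end{equation}
We write $\la u,v\ra=h\sum_{x\in\frac h2\Z}u(x)v(x)$ and
$\|u\|^2=\la u,u\ra$, and we call this Hilbert space $\ell^2$. In the moving
variables $y_\pm=\pm x-t/h^2$, the KdV approximation reads
$u\approx\sum_\pm(1,\mp1)\,w^\pm(t,y_\pm)$, where $w^+$ and $w^-$ both solve
\begin{equation}\label{KdV}
\pa_tw+\tfrac1{24}\pa_y^3w+\tfrac12w\,\pa_yw=0.
\end{equation}

\subsection{Basic notation}
\subsubsection{Admissible profiles}
The Lax operator of \eqref{KdV} is $-\pa_y^2-2w$.

\begin{definition}
A real Schwartz function $w_0$ is \emph{admissible} if the reflection
coefficient of $-\pa_y^2-2w_0$ belongs to $C_c^\infty(\R\setminus\{0\})$.
\end{definition}

There is no restriction on the size of $w_0$ or on the eigenvalues
$-\kappa_j^2$. Admissible profiles are dense in $L^2(\R;\R)$
(Lemma~\ref{dense}). The eigenvalue $-\kappa^2$ corresponds to the soliton
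$Q_{0,c}(y)=\kappa^2\sech^2(\kappa y)$ of speed $c=\kappa^2/6$. We denote by
$Q_{h,c}$ the strain of the FPUT solitary wave of speed $h^{-2}+c$.

\subsubsection{Asymptotic states and corrected waves}
For $\nu=y/t\in(-h^{-2},0)$, define
\[
\xi=\frac2h\arccos(1+h^2\nu),\qquad
\omega=\frac2h\sin\frac{h\xi}2,\qquad
\Lambda=\frac1\omega-\frac{h^2\omega}4(V_4-1),\qquad
\Theta=\xi y+\frac{\xi-\omega}{h^2}\,t.
\]
These functions are smooth and even in $h$. At $h=0$ we have
$\xi=\omega=\sqrt{-8\nu}$ and $\Theta=-t\xi^3/12$. We write $\Theta_h$ when
the value of $h$ matters. Given $W\in C_c^\infty((-\infty,0);\mathbb C)$ and
finitely many pairs $(c_j,x_j)$, we put
$\alpha=W(\nu)e^{i\Lambda|W(\nu)|^2\log t}$ and
\begin{equation}\label{Ah}
\cA_h(t,y)=\sum_jQ_{h,c_j}(y-c_jt-x_j)+\frac2{\sqrt t}\re(\alpha e^{i\Theta})
+\frac4{\omega^2t}\Big\{(1+h^2\nu)^2\re(\alpha^2e^{2i\Theta})-|W|^2\Big\}.
\end{equation}
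If $w$ solves \eqref{KdV} with admissible data, then
$\|w(t)-\cA_0(t)\|_{L^2}\to0$ as $t\to\infty$ for $c_j=\kappa_j^2/6$ and
suitable $x_j$ and $W$ (Proposition~\ref{kdv}). With these parameters, the
\emph{corrected KdV wave} is
\begin{equation}\label{wh}
w_h=w\quad(0\le t<1),\qquad w_h=w+\cA_h-\cA_0\quad(t\ge1).
\end{equation}

\subsection{Main result: KdV approximation for all positive times}

\begin{theorem}[Global-in-time KdV approximation]\label{main}
Assume \eqref{V}. Let $w^\pm$ solve \eqref{KdV} with admissible data
$w_0^\pm$, and let $0<\eps<\frac12$. There are $h_0,C>0$ such that, for
$0<h\le h_0$, the system \eqref{FPUT} has a solution
$u_h=(r_h,p_h)\in C^1([0,\infty);\ell^2)$ with the following properties.
\begin{enumerate}
\item (Uniform approximation)
\begin{equation}\label{main1}
\sup_{t\ge0}\Big\|u_h(t)-\sum_\pm(1,\mp1)\,w_h^\pm(t,y_\pm)\Big\|
\le Ch^{2-\eps}.
\end{equation}
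\item (Resolution into solitary waves and radiation) For $t\ge1$,
\begin{equation}\label{main2}
\Big\|r_h(t)-\sum_\pm\cA_h^\pm(t,y_\pm)\Big\|\le Ct^{-3/4}.
\end{equation}
\item (Uncorrected approximation) If neither Lax operator has an eigenvalue,
then
\begin{equation}\label{main3}
\sup_{t\ge0}\Big\|u_h(t)-\sum_\pm(1,\mp1)\,w^\pm(t,y_\pm)\Big\|_{\ell^\infty}
\le Ch.
\end{equation}
\end{enumerate}
\end{theorem}

In the variables of \eqref{chain}, the solution has $\ell^2(\Z)$-norm of order
$h^{3/2}$ and the error in \eqref{main1} is $O(h^{7/2-\eps})$. By density,
every finite-energy KdV state is a continuum limit of such solutions.

\begin{theorem}[Arbitrary $L^2$ profiles]\label{L2}
Assume \eqref{V} and let $w_0^\pm\in L^2(\R;\R)$. For small $h$ there are
admissible profiles $w_{0,h}^\pm$ and solutions $u_h$ of \eqref{FPUT} such
that the following holds.
\begin{enumerate}
\item As $h\to0$, $w_{0,h}^\pm\to w_0^\pm$ in $L^2$, and the piecewise linear
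interpolants of $(r_h,p_h)(0)$ converge in $L^2$ to
$\sum_\pm(1,\mp1)w_0^\pm(\pm x)$.
\item With $w_h^\pm$ and $\cA_h^\pm$ built from $w_{0,h}^\pm$, the left side
of \eqref{main1} is at most $h$, and the left side of \eqref{main2} tends to
zero as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with previous results]
The error bound of Hong and Jang \cite{HJ} is $h^{2s/5}e^{K|t|}$ in $L^2$ for
$H^s$ data, $0<s\le1$. That of Koch and Liu \cite{KL} is $h^{2/5}e^{K|t|}$ in
$H^{-1}$ for $L^2$ data. Both are useful up to $|t|\sim\log(1/h)$. The bound
\eqref{main1} does not grow in time. It also gives
$\sup_h\sup_{t\ge0}\|\nabla u_h(t)\|<\infty$, whereas the Sobolev bounds of
\cite{HJ} grow exponentially. Solutions converging to pure sums of solitary
waves were constructed in \cite{HW,Mi2}. We know of no earlier construction,
for a non-integrable potential satisfying \eqref{V}, of solutions with
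prescribed nonzero radiation.
\end{remark}

\begin{remark}[Scope]
Unlike \cite{HJ,KL}, we choose the lattice data, within $O(h^{2-\eps})$ of the
KdV data, and we treat one direction of time. We do not prove soliton
resolution for arbitrary lattice data. Some preparation is unavoidable in
\eqref{main1}: the solitary waves with parameters $c$ and $c+h^2$ start
$O(h^2)$ apart and eventually separate. The correction in \eqref{wh} is
$O(h^2t)$ in $L^2$. It cannot be dropped from \eqref{main1} when $W\ne0$,
because the phases $\Theta_h$ and $\Theta_0$ drift apart.
\end{remark}

\subsection{Proof strategy and new ideas}
We build an approximate solution for large times, solve \eqref{FPUT} backward
from a time $T$, and let $T\to\infty$. This scheme follows Martel \cite{Ma}
and C\^ote \cite{Co}, who used it for generalized KdV equations. Modified wave
operators go back to Ozawa \cite{Oz}, and high-order expansions were used to
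handle large final states by Lindblad and Soffer \cite{LS}. Three obstacles
are specific to our problem.

First, the nonlinearity is quadratic and the radiation decays like $t^{-1/2}$.
The usual energy estimate therefore loses a factor $e^{C\sqrt t}$, which no
finite expansion can absorb. We find a local quadratic form in the
antiderivative of the perturbation that reduces the loss to a power of $t$,
uniformly in $h$ (Proposition~\ref{rad}). Its leading term is a lattice
version of the normal form for the linearized KdV equation; compare Ifrim,
Koch and Tataru \cite{IKT}.

Second, to land near the given data at $t=0$, we need the KdV solution to all
orders in $1/t$ on the whole line. We get this from a change of the spectral
variable in the Marchenko equation, with no steepest descent analysis
(Proposition~\ref{kdv}). Admissibility excludes the collisionless shock region
of \cite{AS,DVZ}.

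Third, the lattice radiation forces a long wave of size $h^2t^{-2+}$ that
overlaps the solitary waves. This error decays too slowly for the polynomial
estimate. We give each solitary wave its own remainder, which is exponentially
small on the radiation. This part adapts the weighted spaces of Pego and
Weinstein \cite{PW} and Friesecke and Pego \cite{FP2}, and the virial
estimates and ordered decomposition of Mizumachi \cite{Mi1}.

\subsection{Organization of the paper}
Section~\ref{s2} collects known facts and a calculus of oscillating terms.
Section~\ref{s3} describes the KdV solution, and Section~\ref{s4} turns it
into an approximate FPUT solution. Section~\ref{s5} contains the linear
estimates. The theorems are proved in Section~\ref{s6}, and the density of
admissible profiles in Appendix~\ref{app}.

\subsection{Notation}
Implicit constants, and small constants $b>0$ that may change from line to
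line, do not depend on $h$ or on time. We write
$\sA f(x)=\frac12(f(x+\frac h2)+f(x-\frac h2))$, so that
\begin{equation}\label{prod}
\nabla(fg)=\nabla f\,\sA g+\sA f\,\nabla g,\qquad
\sA(fg)=\sA f\,\sA g+\tfrac{h^2}4\nabla f\,\nabla g.
\end{equation}
The operator $\nabla$ is skew-adjoint and $\sA$ is self-adjoint. We freely use
$\|\nabla v\|\le2h^{-1}\|v\|$, $\|v\|_{\ell^\infty}\le h^{-1/2}\|v\|$, and
$\|f\|+\|\nabla f\|\ls\|f\|_{H^1(\R)}$. A function of $(t,y)$, $t\ge1$, is
\emph{negligible} on a region if it and all its derivatives are
$O((t+|y|)^{-M})$ there for every $M$. The derivative $\pa_t$ is taken at
fixed $x$ for functions of $(t,x)$, and at fixed $y$ for functions of $(t,y)$.

\section{Preliminaries}\label{s2}

\subsection{Potential formulation and solitary waves}
For a smooth function $\sigma(t,x)$, let
$\bU[\sigma]=(\nabla^2\sigma,h^2\pa_t\nabla\sigma)$ and
$\cP_h=h^2\pa_t^2-h^{-2}\nabla^2$. Then
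\begin{equation}\label{pot}
\pa_t\bU[\sigma]=h^{-2}\nabla\bU[\sigma]+\nabla\cP_h\sigma,
\end{equation}
so \eqref{FPUT} follows from $\cP_h\sigma=N(\nabla^2\sigma)$. In either moving
frame,
\[
\cP_h=h^2\pa_t^2-2\pa_t\pa_y+h^{-2}(\pa_y^2-\nabla^2),\qquad
\cP_0=-2\pa_t\pa_y-\tfrac1{12}\pa_y^4 .
\]

For fixed $c=\kappa^2/6>0$ and small $h$, \eqref{FPUT} has a solitary wave
$\bQ_{h,c}(y_+-ct)$ with $\bQ_{h,c}=(Q_{h,c},P_{h,c})$. For
$0<4\lambda<\kappa$ it satisfies
\begin{equation}\label{sol}
\big\|e^{4\lambda\la y\ra}\pa_c^i\big(\bQ_{h,c}-(1,-1)Q_{0,c}\big)\big\|_{H^3}
\ls h^2,\qquad i=0,1.
\end{equation}
For $Q_{h,c}$ this is the result of \cite{FP1}, in the form stated in
\cite[(P1), (P4)]{Mi1}. For $P_{h,c}$ it follows because $-(1+h^2c)P_{h,c}$ is
the average of $Q_{h,c}+h^2N(Q_{h,c})$ over $[y-\frac h2,y+\frac h2]$.
Left-moving waves come from the symmetry $(r,p)(x)\mapsto(r,-p)(-x)$.

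\subsection{Inverse scattering}
We use the following classical facts \cite{DT,Dy,Mar}.

(S1) Let $R\in C_c^\infty(\R\setminus\{0\})$ satisfy $R(-k)=\overline{R(k)}$
and $|R|<1$. Let $\kappa_j>0$ be finitely many distinct numbers, and let
$\Gamma_j>0$. These are the right scattering data of a unique admissible
profile. The same holds for left scattering data. The left reflection
coefficient is $R_-=-\overline R\,\mathsf T/\overline{\mathsf T}$, where the
transmission coefficient $\mathsf T$ is smooth and depends only on $|R|$ and
the $\kappa_j$.

(S2) The solution of \eqref{KdV} with Schwartz data is $w=\pa_y^2\sigma$,
where $\sigma=\log\det(1+\bH)$ and $\bH$ is the self-adjoint operator on
$L^2(0,\infty)$ with kernel $F(2y+s+s')$,
\[
F(s)=\frac1{2\pi}\int R(k)e^{iks+ik^3t/3}\,dk
+\sum_j\Gamma_je^{-\kappa_js+\kappa_j^3t/3}.
\]
The operator $1+\bH$ is invertible. With $f=F(2y+\cdot)$,
\begin{equation}\label{march}
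\pa_y\sigma=-F(2y)+\big(f,(1+\bH)^{-1}f\big)_{L^2(0,\infty)}.
\end{equation}
The formula for $w$ also holds with the kernel $F_-(2y-s-s')$, where $F_-$ is
built from the left data and all exponents change sign. If $R=0$, then
$w-\sum_jQ_{0,c_j}(y-c_jt-x_j)$ is negligible for suitable $x_j$.

(S3) All Sobolev norms of $w(t)$ are bounded in terms of $|R|$ and the
$\kappa_j$, and
\begin{equation}\label{trace}
\int w^2\,dy=\frac43\sum_j\kappa_j^3-\frac1\pi\int k^2\log(1-|R|^2)\,dk.
\end{equation}

Integrating \eqref{KdV} from $+\infty$ gives $\cP_0\sigma=\frac12w^2$. Since
$w^2$ is a conserved density, it follows that
\begin{equation}\label{second}
\pa_y^2\sigma,\ \pa_t\pa_y\sigma,\ \pa_t^2\sigma
\text{ are differential polynomials in $w$ and vanish as }y\to\pm\infty.
\end{equation}

\subsection{Amplitude classes}
Let $S=t\pa_t+x\pa_x$. It equals $t\pa_t+y\pa_y$ in both moving frames. A
function on $[1,\infty)\times\R$, possibly depending on $h$, belongs to
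$\cM^k$, or has \emph{order} $k$, if
\[
\|S^i(t\pa_x)^jf(t)\|_{L^2(\R)}\le C_{i,j,\delta}\,t^{\frac12-k+\delta}
\qquad\text{for all }i,j\ge0,\ \delta>0.
\]
Then $|S^i(t\pa_x)^jf|\ls t^{-k+\delta}$, and orders add under multiplication.
For $k>0$, the operator $S$ is invertible on $\cM^k$ by integration along rays
from infinity.

Fix a compact interval $K\subset(-\infty,0)$ whose interior contains
$\supp W$. We call $\{y/t\in K\}$ \emph{the cone}. An \emph{amplitude} is an
element of some $\cM^k$ supported where $y/t$ lies in a compact subset of the
interior of $K$. On amplitudes, $\pa_t$ and $\pa_y$ raise the order by one.
The coefficient $a_m$ in a sum $\sum_ma_me^{im\Theta}$ is its $m$-th
\emph{harmonic}, and $a_0$ is its \emph{mean}.

\begin{lemma}\label{calc}
Let $\omega_m=\frac2h\sin\frac{mh\xi}2$ and
$\pi_m=h^{-2}(\omega_m^2-m^2\omega^2)$. For an amplitude $a\in\cM^k$ and small
$h\ge0$,
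\begin{align*}
e^{-im\Theta}\nabla^2(ae^{im\Theta})&=-\omega_m^2a+\cM^{k+1},\\
e^{-im\Theta}\cP_h(ae^{im\Theta})&=\pi_ma+\cM^{k+1},\\
e^{-i\Theta}\cP_h(ae^{i\Theta})&=-2i\omega t^{-1}(S+\tfrac12)a+\cM^{k+2}.
\end{align*}
The remainders are amplitudes, and they are smooth and even in $h$ with values
in the indicated classes. Moreover $\pi_2=-\omega^4$ and
$\pi_m=-\frac1{12}m^2(m^2-1)\xi^4+O_m(h^2)$.
\end{lemma}

\begin{proof}
The functions $\nabla^2f$ and $h^{-2}(\pa_y^2-\nabla^2)f$ are integrals of
$\pa_y^2f(y+hs)$ and $\pa_y^4f(y+hs)$ against fixed even weights on $[-1,1]$.
Taylor's formula therefore gives expansions with remainders as stated. The
leading terms are the symbols. For the next term when $m=1$, take $y=y_+$ and
write $\cP_h=h^{-2}(\pa_\tau^2+\Omega(-i\pa_x)^2)$, where $\tau=t/h^2$ and
$\Omega(\xi)=\frac2h\sin\frac{h\xi}2$. We have $\Theta_x=\xi$,
$\Theta_\tau=-\Omega$ and $\Omega'(\xi)=x/\tau$. Hence
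$\Theta_{\tau\tau}=\Omega'^2\Theta_{xx}$ and $\Omega''\Theta_{xx}=1/\tau$. The
term of order $k+1$ is
\[
-ih^{-2}\big\{2\Omega a_\tau-\Theta_{\tau\tau}a+(\Omega^2)'a_x
+\tfrac12(\Omega^2)''\Theta_{xx}a\big\}=-2i\omega t^{-1}(S+\tfrac12)a.
\qedhere
\]
\end{proof}

We define $\sigma_h^*=\sum_{|m|\le2}a_{m,h}^*e^{im\Theta}$ by
$a^*_{-m,h}=\overline{a^*_{m,h}}$ and
\[
a_{1,h}^*=-\frac{\alpha}{\omega^2\sqrt t},\qquad
a_{2,h}^*=-\frac{\alpha^2}{2\omega^4t},\qquad
a_{0,h}^*=t\,\varsigma(\nu),\quad \varsigma''=-\frac{4|W|^2}{\omega^2},
\]
where $\varsigma=0$ to the right of $K$. Up to harmonics of order $\frac32$,
$\nabla^2\sigma_h^*$ is the radiation part of \eqref{Ah}.

\begin{lemma}\label{lead}
In $\cP_h\sigma_h^*-N(\nabla^2\sigma_h^*)$, the terms of order $1$ in the
harmonics $0,\pm2$ and the terms of order $\frac32$ in the harmonics $\pm1$
cancel.
\end{lemma}

\begin{proof}
Note that $\omega^2=-4(2\nu+h^2\nu^2)$ and $\omega_2=2\omega(1+h^2\nu)$. The
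three conditions are
\[
(2\nu+h^2\nu^2)\varsigma''=|W|^2,\qquad
\pi_2a_{2,h}^*=\frac{\alpha^2}{2t},\qquad
\frac{2i}\omega S\alpha=
\Big(\frac{2(1+h^2\nu)^2-4}{\omega^2}+\frac{h^2V_4}2\Big)|W|^2\alpha.
\]
The first two are immediate. The last bracket equals $-2\Lambda/\omega$, and
$S\alpha=i\Lambda|W|^2\alpha$.
\end{proof}

\begin{lemma}[Mean corrections]\label{mean}
If $F\in\cM^k$ is real and $k\ge2$, there is a real function $\bar\sigma[F]$,
linear in $F$, such that $\bU[\bar\sigma[F]]\in\cM^k$ and
$\cP_h\bar\sigma[F]-F\in\cM^{k+2}$.
\end{lemma}

\begin{proof}
Let $z_\pm=-t\int_1^\infty F(st,x\mp(s-1)t/h^2)\,ds$. Then
$(\pa_t\mp h^{-2}\pa_x)z_\pm=F$. Since $S$ commutes with linear changes of
variables, $z_\pm\in\cM^{k-1}$. The equations
$h^2\pa_t\bar\sigma\pm\pa_x\bar\sigma=z_\pm$ are compatible, and they give
$(h^2\pa_t^2-h^{-2}\pa_x^2)\bar\sigma=F$. Finally,
$h^{-2}(\pa_x^2-\nabla^2)\bar\sigma\in\cM^{k+2}$.
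\end{proof}

\section{Two-scale structure of the KdV solution}\label{s3}

In this section $h=0$. The leading terms below are those of Zakharov and
Manakov \cite{ZM} and Ablowitz and Segur \cite{AS}.

\begin{proposition}\label{kdv}
Let $w_0$ be admissible, and let $\sigma$ be as in \textup{(S2)}. There are
$K$, $W$, $x_j$, a real function $a_0$, and amplitudes
$a_m=\overline{a_{-m}}\in\cM^{|m|/2}$ for $m\ne0$, with the following
properties.
\begin{enumerate}
\item $a_1-a_{1,0}^*\in\cM^{3/2}$ and $a_2-a_{2,0}^*\in\cM^2$. The second
derivatives of $a_0-a_{0,0}^*$ belong to $\cM^2$ and are negligible outside
the cone.
\item Let $\sigma^L=\sum_{|m|\le L}a_me^{im\Theta_0}$ and
\[
\mathsf e=\sigma-\sigma^L-\sum_j\log\big(1+e^{-2\kappa_j(y-c_jt-x_j)}\big).
\]
Given $M$, for large $L$ the harmonics of
$\cP_0\sigma^L-\frac12(\pa_y^2\sigma^L)^2$ belong to $\cM^M$, and all
derivatives of $\mathsf e$ of order at least two are $O((t+|y|)^{-M})$.
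\end{enumerate}
\end{proposition}

\begin{proof}
Choose compact intervals $K_0\subset K\subset(-\infty,0)$ such that
$\{-k^2/2:k\in\supp R\}$ lies in the interior of $K_0$, and $K_0$ lies in the
interior of $K$.

\step{Step 1. Removal of the solitons.}
Let $R^0$ be the right reflection coefficient of the profile that has left
reflection coefficient $R_-$ and no eigenvalues. For $\beta\in\R/2\pi\Z$, let
$w^\beta=\pa_y^2\sigma^\beta$ be the solution with right reflection
coefficient $e^{i\beta\sgn k}R^0(k)$ and no eigenvalues.

Each operator in (S2) is the sum of a reflection part, of norm at most
$\|R\|_\infty<1$, and a nonnegative eigenvalue part. Deleting either part
therefore changes $\log\det(1+\bH)$ by at most a constant times the trace norm
of that part. This norm is bounded by finitely many Schwartz seminorms of the
kernel. By nonstationary phase, it is $O((t+|y|)^{-M})$ for every $M$ for the
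right reflection part when $y/t$ lies to the right of $K_0$, and for the left
reflection part when $y/t$ lies to the left of $K_0$. The left eigenvalue part
is $O(e^{-b(t+|y|)})$ for $y\le0$.

All derivatives of the KdV solutions involved are bounded, by (S3). By
interpolation on unit squares, we conclude that $w^\beta$ is negligible for
$y/t\notin K_0$, uniformly in $\beta$. Using the left formula for $y\le0$ and
the right formula for $y\ge0$, we also conclude that
\begin{equation}\label{split}
w-w^0-\sum_jQ_{0,c_j}(y-c_jt-x_j)\quad\text{is negligible.}
\end{equation}

\step{Step 2. Two-scale representation.}
Expanding \eqref{march} in a Neumann series gives
\begin{equation}\label{RH}
\pa_y\sigma^\beta=-\frac1{2\pi}\int(1+\varrho\,\mathcal C)^{-1}\varrho\,dk,
\qquad \mathcal Cf(k)=\frac i{2\pi}\int\frac{f(k')\,dk'}{k+k'+i0},
\end{equation}
where $\varrho=R^0e^{i(2ky+k^3t/3+\beta\sgn k)}$. The operator $\mathcal C$
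has norm one on $L^2(\R)$. For $\nu\in K$, put $k_0=\sqrt{-2\nu}$ and
$\mathsf l(k,\nu)=(k-k_0)\sqrt{(k+2k_0)/3}$. For $k>0$ we have
$\pa_k\mathsf l>0$ and $2ky+k^3t/3=\Theta_0+t\,\mathsf l^2$. Hence
$\pa_y\sigma^\beta=G_0(t,\nu,\Theta_0+\beta)$, where $G_0(t,\nu,\vartheta)$ is
the right side of \eqref{RH} with
\[
\varrho(k)=R^0(k)\exp\big(i\sgn k\,\{\vartheta+t\,\mathsf l(|k|,\nu)^2\}\big).
\]

We claim that all derivatives of $G_0$ with respect to
$(\log t,\nu,\vartheta)$ are bounded. Fix $(t_*,\nu_*)$ and write
$t=\tau t_*$. For $(\tau,\nu)$ near $(1,\nu_*)$, define $\sfg$ near
$\supp R\cap(0,\infty)$ by
\[
\sqrt\tau\,\mathsf l(\sfg(k),\nu)=\mathsf l(k,\nu_*).
\]
Cutting off $\sfg(k)-k$, we extend $\sfg$ to an odd diffeomorphism of $\R$
that is smooth in $(\tau,\nu)$ and independent of $t_*$. Then
\[
\varrho(\sfg(k))=R^0(\sfg(k))
\exp\big(i\sgn k\,\{\vartheta+t_*\mathsf l(|k|,\nu_*)^2\}\big).
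\]
This is a smooth $L^\infty$-valued function of $(\tau,\nu,\vartheta)$, with
support and bounds independent of $t_*$. The unitary map
$f\mapsto\sqrt{\sfg'}\,f\circ\sfg$ turns $\mathcal C$ into the operator with
kernel
\[
\frac i{2\pi}\,\frac{\sqrt{\sfg'(k)\sfg'(k')}}{\sfg(k)+\sfg(k')+i0}.
\]
Since $\sfg$ is odd, this differs from the kernel of $\mathcal C$ by a smooth
function of $(k,k',\tau,\nu)$. Only a compact range of $k,k'$ matters, and the
inverse in \eqref{RH} has norm at most $(1-\|R\|_\infty)^{-1}$.
Differentiating the transformed formula proves the claim.

Thus $w^\beta=G(t,\nu,\Theta_0+\beta)$, where
$G=(\xi\pa_\vartheta+t^{-1}\pa_\nu)G_0$ has bounded derivatives. Integrating
\eqref{trace} in $\beta$ gives $\iint|G|^2d\nu\,d\vartheta\ls t^{-1}$. By
interpolation, $G$ and all its derivatives are $O(t^{-1/2+\delta})$ for every
$\delta>0$.

\step{Step 3. Orders of the harmonics.}
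Let $\sigma_m$ be the Fourier coefficients of $\sigma^\beta$ in $\beta$. Put
$a_0=\sigma_0$ and $r_0=\pa_y^2a_0$. On the cone,
$\pa_y^2\sigma_m=r_me^{im\Theta_0}$, where $r_m$ is the $m$-th Fourier
coefficient of $G$. It satisfies the bounds of order $\frac12$, with constants
that decrease rapidly in $m$. The estimates below preserve this rapid
decrease.

For $m\ne0$, we integrate twice from $y=+\infty$ and integrate by parts
repeatedly, using $\pa_y\Theta_0=\xi\ne0$. We find that
$e^{-im\Theta_0}\sigma_m$ has order $\frac12$ on the cone and is negligible
for $\nu\in K\setminus K_0$. We define $a_m$ by multiplying it by a cutoff in
$\nu$ that equals one near $K_0$. The KdV equation gives
\begin{equation}\label{harm}
\cP_0\sigma_m=\tfrac12\sum_l\pa_y^2\sigma_l\,\pa_y^2\sigma_{m-l},\qquad
\pa_tr_0=-\pa_y\Big(\tfrac1{24}\pa_y^2r_0+\tfrac14\sum_l|\pa_y^2\sigma_l|^2\Big).
\end{equation}
So $\pa_tr_0\in\cM^2$. Now $r_0$ is negligible outside the cone, and a line
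$y=\mathrm{const}$ stays in the cone only for $t\sim|y|$. Integration in $t$
gives $r_0\in\cM^1$.

For $|m|\ge2$ we have $|\pi_m|\gtrsim m^4$. If every $a_m$ with $m\ne0$ has
order $\frac12\min(|m|,j)$, then \eqref{harm} and Lemma~\ref{calc} improve
this to $\frac12\min(|m|,j+1)$. By induction, $a_m\in\cM^{|m|/2}$, and
$\sum_{|m|>L}r_me^{im\Theta_0}$ is $O(t^{-L/2})$ with all its derivatives.

\step{Step 4. Leading terms.}
Let $\tilde\alpha=-\xi^2\sqrt t\,a_1\in\cM^0$. The cases $m=2$ and $m=1$ of
\eqref{harm} give
\[
a_2=-\frac{\tilde\alpha^2}{2\xi^4t}+\cM^2,\qquad
\frac{2i}\xi S\tilde\alpha=
\Big(tr_0+\frac{2|\tilde\alpha|^2}{\xi^2}\Big)\tilde\alpha+\cM^1.
\]
The bracket is real, so $S|\tilde\alpha|^2\in\cM^1$. Hence
$|\tilde\alpha|^2=I(\nu)+\cM^1$ for a smooth function $I$. Then
$\pa_tr_0=-\frac12t^{-2}I'(\nu)+\cM^3$, and as in Step 3,
$r_0=-4I/(\xi^2t)+\cM^2$. Consequently
$S\tilde\alpha=i\xi^{-1}I\tilde\alpha+\cM^1$, and
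\[
\tilde\alpha=W(\nu)e^{i\xi^{-1}I\log t}+\cM^1
\]
with $W$ smooth and $|W|^2=I$.

Together with \eqref{split} and \eqref{harm}, this proves all the assertions
except those on $\pa_t\pa_y$ and $\pa_t^2$ of $a_0-a^*_{0,0}$ and of
$\mathsf e$. These derivatives vanish as $y\to\pm\infty$, by \eqref{second}.
We obtain them from the bounds on $\pa_y^2$ by differentiating in $t$ and
integrating in $y$, from $-\infty$ to the left of the cone and from $+\infty$
elsewhere.
\end{proof}

\section{Approximate solutions of the FPUT system}\label{s4}

From now on $w^\pm$ and $\eps$ are as in Theorem~\ref{main}. We use one
interval $K$ for both directions. The two cones $\{y_\pm/t\in K\}$ are at
distance $\gtrsim t/h^2$. We number the solitons of both directions by a
single index $j\ge1$. For shifts $\gamma=(\gamma_j)$, let
\[
Y_j=y_\pm-c_jt-x_j-\gamma_j,\qquad
\bQ_j=(Q_j,P_j)=(Q_{h,c_j},\pm P_{h,c_j})(Y_j),
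\]
where $\pm$ is the direction of the $j$-th soliton.

\begin{proposition}\label{approx}
For every $M\ge4$ and small $h$, there are real functions $\sigma_h$ and
$g\in h^2\cM^2$ with the following properties. Write $\bU=\bU[\sigma_h]$ and
$U=\nabla^2\sigma_h$.
\begin{enumerate}
\item Outside the cones, $|U-g|\ls\sum_\pm(t+|y_\pm|)^{-M}$. The function
$U-g-\sum_\pm\nabla^2\sigma_h^{*,\pm}$ and its image under $h^2\pa_t$ are
$O(t^{-5/4})$.
\item For $\gamma=0$ and $t\ge1$,
\[
\Big\|\bU+\sum_j\bQ_j-\sum_\pm(1,\mp1)w_h^\pm\Big\|\ls h^{2-\eps},\qquad
\Big\|U+\sum_jQ_j-\sum_\pm\cA_h^\pm\Big\|\ls t^{-3/4}.
\]
\item Let $\cG_j=N(g+Q_j)-N(g)-N(Q_j)$ and
\[
\cR=\cP_h\sigma_h-N\Big(U+\sum_jQ_j\Big)+\sum_j\big(N(Q_j)+\cG_j\big).
\]
Then $\|\cR\|_{H^1(\R)}\ls(h^{2-\eps}+|\gamma|)\,t^{-M}$ for $|\gamma|\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $M'$ large in terms of $M$ and $\eps$. Apply Proposition~\ref{kdv} to
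$w^\pm$ with $M'$ in place of $M$ and with $L\ge2M'$. Let $\tilde N$ be the
Taylor polynomial of $N$ of degree $L$.

\step{Step 1. First approximation.}
We start from
\[
\tilde\sigma=\sum_\pm\sum_{|m|\le L}
\big(a_m^\pm+a_{m,h}^{*,\pm}-a_{m,0}^{*,\pm}\big)e^{im\Theta_h},
\]
where each term is evaluated at $(t,y_\pm)$ and $a_m^*=0$ for $|m|>2$. The
residual $\cP_h\tilde\sigma-\tilde N(\nabla^2\tilde\sigma)$ consists of a mean
and finitely many harmonics on each cone. We write them as $E_m+E_m^0$, where
$E_m^0\in\cM^{M'}$ are the harmonics in Proposition~\ref{kdv}(2). For $m=0$
the two directions are added. Consider the property
\begin{equation}\tag{$H_k$}
h^{-2}E_m\in
\begin{cases}
\cM^k&\text{for even }m,\\
\cM^{k+1/2}&\text{for }m=\pm1,\\
\cM^{k-1/2}&\text{for all other }m.
\end{cases}
\end{equation}
We claim that $(H_2)$ holds. By Proposition~\ref{kdv}(1), the only terms of
lower order than required are those that cancel by Lemma~\ref{lead}. Every
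other term from a single direction is smooth and even in $h$ with values in
the required class, because differentiating $\alpha$ in $h$ costs only a
factor $\log t$. It therefore differs from its value at $h=0$ by $h^2$ times
an element of that class. A product involving both directions lies in
$h^2\cM^k$ for every $k$, since each factor is negligible outside its own
cone. This proves the claim.

\step{Step 2. Induction.}
Assume $(H_k)$ with $k\ge2$. We make three corrections, each of which carries
the factor $h^2$. Throughout, the odd harmonics of $\nabla^2\tilde\sigma$ have
order $\frac12$ and the even ones have order $1$. They agree with those of
$\nabla^2\sigma_h^*$ up to orders $\frac32$ and $2$, respectively.

First, for odd $|m|\ge3$, we add $-\pi_m^{-1}E_me^{im\Theta}$ to
$\tilde\sigma$. By Lemma~\ref{calc}, all odd $E_m$ then have order
$k+\frac12$, and the even ones still have order $k$.

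Second, we do the same for even $m\ne0$, and we add $-\bar\sigma[E_0]$ from
Lemma~\ref{mean}. The even $E_m$ then have order $k+1$, and the odd ones still
have order $k+\frac12$.

Third, for an amplitude $\alpha'\in h^2\cM^{k-1}$ on each cone, we add
\[
2\re\Big(-\frac{\alpha'}{\omega^2\sqrt t}e^{i\Theta}
-\frac{\alpha\alpha'}{\omega^4t}e^{2i\Theta}\Big).
\]
We also add $\bar\sigma[2I/t]$, where $I=\re(\bar\alpha\alpha')$ on each cone.
The new terms of order $k$ in the harmonics $0,\pm2$ cancel, so the even $E_m$
keep order $k+1$. The odd ones keep order $k+\frac12$. Up to order
$k+\frac32$, the first harmonic becomes
\[
E_1+t^{-3/2}\Big\{\frac{2i}\omega\big(S\alpha'-i\Lambda|W|^2\alpha'\big)
-\mathcal K[I]\,\alpha\Big\},
\]
where
\[
\mathcal K[I]=t\,\nabla^2\bar\sigma[2I/t]
+\Big(\frac{4(1+h^2\nu)^2}{\omega^2}+h^2V_4\Big)I
\]
is real. We must therefore solve
\begin{equation}\label{transport}
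S\alpha'=i\Lambda|W|^2\alpha'-\tfrac{i\omega}2\mathcal K[I]\,\alpha+f,
\qquad f=\tfrac{i\omega}2t^{3/2}E_1\in h^2\cM^{k-1}.
\end{equation}
Define $I=S^{-1}\re(\bar\alpha f)\in h^2\cM^{k-1}$. With this $I$, solve
\eqref{transport} in $h^2\cM^{k-1}$ by means of the integrating factor
$e^{-i\Lambda|W|^2\log t}$. Since $\mathcal K[I]$ is real,
$S\re(\bar\alpha\alpha')=\re(\bar\alpha f)$. Hence
$I=\re(\bar\alpha\alpha')$, as required. This gives $(H_{k+1})$.

We stop when $k>M'+1$. We set
$\sigma_h=\tilde\sigma+\sum_\pm\mathsf e^\pm(t,y_\pm)$, and we let $g$ be
$\nabla^2$ of the sum of all the mean corrections. Then $g\in h^2\cM^2$, and
(1) holds. Its first bound holds with $M'$ in place of $M$, and also for
$x$-derivatives.

\step{Step 3. Proof of (2).}
Subtract from $\nabla^2\tilde\sigma$ the radiation parts of $\cA_h^\pm$. What
remains has harmonics in $\cM^{3/2}$. This gives the second estimate. These
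harmonics differ from the corresponding ones for $\pa_y^2\sigma^L$ and $\cA_0$
by elements of $h^2\cM^{3/2}$. Also
$|e^{im\Theta_h}-e^{im\Theta_0}|\ls\min(1,h^2t)$ on the cones. By the
definitions of $\mathsf e^\pm$ and $w_h^\pm$, the error in the strain is
therefore
\[
\ls h^2+t^{-1+\eps/2}\min(1,h^2t)\ls h^{2-\eps}.
\]
For a function $f(t,y_\pm)$, the second component of $\bU[f]$ is
$\mp\nabla_y\pa_yf\pm h^2\nabla_y\pa_tf$. For the functions used here, this is
$\mp\nabla^2f+O(h^2)$ in $H^1$. The mean corrections contribute $O(h^2)$.
Together with \eqref{sol}, this proves (2).

\step{Step 4. Proof of (3).}
By construction, $\|\cP_h\sigma_h-N(U)\|_{H^1}\ls t^{1-M'}$. On
$\{|Y_j|\le bt\}$, the functions $U-g$ and $Q_l$, $l\ne j$, are $O(t^{-M'})$.
Outside this set, $Q_j$ is exponentially small. Hence
\[
\|\cR\|_{H^1}+\|\pa_\gamma\cR\|_{H^1}\ls t^{1-M'}.
\]
Now let $\gamma=0$, and replace every term of $\cR$ by its value at $h=0$ in
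its own moving frame. By \eqref{sol} and the comparisons in Step 3, the error
is $O(h^2t^2)$ in $H^1$. Since $w^\pm$ and the KdV solitons solve \eqref{KdV}
exactly, the only term left is $-w^+(t,y_+)w^-(t,y_-)$, which is $O(h^2)$. So
$\|\cR\|_{H^1}\ls\min(h^2t^2,t^{1-M'})\le h^{2-\eps}t^{-M}$ at $\gamma=0$,
provided $M'$ is large.
\end{proof}

\section{Uniform linear estimates}\label{s5}

\subsection{Linearization at the radiation}
Let $n=N'(U-g)$. In the next result it is essential that the exponent does not
depend on the order $M$ of the approximation.

\begin{proposition}\label{rad}
There are $C_*$, independent of $M$ and $h$, and $T_1=T_1(M)$ with the
following property for small $h$. Let $\zeta=(z,q)$ and
$v=\nabla\zeta=(\rho,\eta)$, so that $\rho=\nabla q$ and $\eta=\nabla z$. If
$\zeta\in C^1([t,T];\ell^2)$ with $t\ge T_1$ solves
\[
\pa_t\zeta=h^{-2}\nabla\zeta+n\rho+F,\qquad\zeta(T)=0,
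\]
with a scalar source $F$, then
\[
\|v(t)\|\le C_*\int_t^T(s/t)^{C_*}\big(\|F(s)\|+\|\nabla F(s)\|\big)\,ds.
\]
\end{proposition}

\begin{proof}
In this proof a prime denotes $h^2\pa_t$, and constants do not depend on $M$.
Summing over the two cones, define
\[
\varphi_1=2\re(a_{1,h}^*e^{i\Theta}),\qquad
\varphi_2=4\re(a_{2,h}^*e^{2i\Theta}),\qquad
\sff=\frac{h^2}{\omega t}\im(\alpha^2e^{2i\Theta}),
\]
and
\[
\varphi=\varphi_1+\varphi_2,\qquad n_1=\nabla^2\varphi_1,\qquad
\sfm=1+h^2n_1,\qquad\sfb=\nabla^2\varphi,\qquad\sfd=\nabla\varphi'.
\]
By Proposition~\ref{approx}(1), if $T_1(M)$ is large, then
$|n-n_1|+|n'-n_1'|\ls t^{-1}$ for $t\ge T_1$.

\step{Step 1. An exact identity.}
Consider the quadratic form
\[
B=\la\sA(\sfm\sfb)-\sff',q^2\ra+\la\sfb,z^2\ra+2\la\sfd,q\sA z\ra
+2\la\sff,q\eta\ra,
\]
where each sum runs over the sublattice on which its terms are defined.
Suppose first that $q'=\eta$ and $z'=\sfm\rho$. Summation by parts and
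\eqref{prod} give
\begin{align*}
\la\sfb,z^2\ra'&=\la\sfb',z^2\ra-2\la\nabla(\sfm\sfb),q\sA z\ra
-2\la\sA(\sfm\sfb),q\eta\ra,\\
2\la\sfd,q\sA z\ra'&=2\la\sfd',q\sA z\ra-\la\nabla\sfd,z^2\ra
-\la\nabla(\sfm\sA\sfd),q^2\ra+\tfrac{h^2}2\la\sfm\nabla\sfd,\rho^2\ra,\\
2\la\sff,q\eta\ra'&=2\la\sff',q\eta\ra+2\la\sff,\eta^2\ra
+\la\nabla(\sfm\nabla\sff),q^2\ra-2\la\sfm\sA\sff,\rho^2\ra.
\end{align*}
The terms in $z^2$ cancel because $\sfb'=\nabla\sfd$. The terms in $q\eta$
cancel against the derivative of the first term of $B$. Using the identity
\begin{equation}\label{id}
\sA(f_1\nabla f_2)-\nabla(f_1\sA f_2)=-f_2\nabla f_1,
\end{equation}
we obtain
\begin{equation}\label{dB}
\frac{dB}{dt}=\tfrac12\la\sfm\sfb',\rho^2\ra
+\frac2{h^2}\big(\la\sff,\eta^2\ra-\la\sfm\sA\sff,\rho^2\ra\big)
+2\la\nabla X_1,q\sA z\ra+\la X_2,q^2\ra,
\end{equation}
where
\[
X_1=\cP_h\varphi-n_1\sfb,\qquad
X_2=\sA(n_1'\sfb)-\sfd\nabla n_1-\cP_h\sff+\nabla(n_1\nabla\sff).
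\]

\step{Step 2. The coefficients.}
Let $\mathcal N=\|v\|^2+t^{-1}\|\zeta\|^2$. Call a function \emph{tame} if it
equals $\nabla O(t^{-3/2})+O(t^{-2})$. By summation by parts, a tame
coefficient of $q^2$ or $q\sA z$ contributes $O(t^{-1}\mathcal N)$. If $m\ne0$
and $a\in\cM^{3/2}$ is an amplitude with $|a|\ls t^{-3/2}$, then
$ae^{im\Theta}$ is tame, because it equals
$\pm\nabla(ae^{im\Theta}/(i\omega_m))$ up to order $\frac52$.

We have $|\alpha|+|S\alpha|\ls1$, with no logarithmic loss. Also
$\cP_h\varphi_2$ cancels the leading second harmonic of $n_1^2$.
Lemma~\ref{calc} therefore gives $X_1=-2|W|^2/t+O(t^{-3/2})$, so $\nabla X_1$
is tame.

In $X_2$, the last term is tame. So are the terms containing $\varphi_2$,
which are odd harmonics of size $O(t^{-3/2})$. With
$\sfd_1=\nabla\varphi_1'$, the part quadratic in $\varphi_1$ is, by
\eqref{id},
\[
\sA(n_1'n_1)-\sfd_1\nabla n_1=\sA(n_1^2)'-\nabla(n_1\sA\sfd_1).
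\]
The means of $n_1^2$ and $n_1\sA\sfd_1$ are $t^{-1}$ times smooth functions of
$\nu$, up to $\cM^2$. The right side thus has mean $O(t^{-2})$. From the left
side, the second harmonic is
\[
i\omega(1-\cos h\xi)\frac{\alpha^2}t+\cM^2
=\frac{ih^2\omega^3\alpha^2}{2t}+\cM^2.
\]
Since $\pi_2=-\omega^4$, its leading term is cancelled by $\cP_h\sff$. So
$X_2$ is tame. As $|\sff|\ls h^2/t$, \eqref{dB} becomes
$\frac{dB}{dt}=\frac12\la n_1',\rho^2\ra+O(t^{-1}\mathcal N)$.

\step{Step 3. The modified energy.}
In the actual equation, $\pa_tz$ contains the extra term
$\tilde F=(n-n_1)\rho+F$. This adds $O(t^{-1/2}\|\zeta\|\|\tilde F\|)$ to
$\frac{dB}{dt}$. For $E=\frac12\|v\|^2+\frac{h^2}2\la n,\rho^2\ra$ we have
\begin{equation}\label{dE}
\frac{dE}{dt}=\tfrac12\la n',\rho^2\ra+\la\eta,\nabla F\ra .
\end{equation}
Also $\frac d{dt}\|\zeta\|^2=2\la z,n\rho+F\ra$. The coefficients of $B$ have
the form $\nabla O(t^{-1/2})+O(t^{-1})$, so
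\[
|B|\ls t^{-1/2}\|\zeta\|\|v\|+t^{-1}\|\zeta\|^2.
\]
For a large constant $C_0$, the quantity
$\mathcal E=E-B+C_0t^{-1}\|\zeta\|^2$ is therefore comparable to $\mathcal N$.
The terms of size $t^{-1/2}$ in its derivative cancel, and
\[
\Big|\frac{d\mathcal E}{dt}\Big|\ls t^{-1}\mathcal E
+\mathcal E^{1/2}\big(\|F\|+\|\nabla F\|\big).
\]
Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Linearization at a solitary wave}
We treat right-moving waves; the other direction follows by reflection. Let
$c_*$ be half the smallest of the numbers $1$ and $c_j$. Fix $\lambda>0$ small
in terms of $c_*$, with $4\lambda<\kappa_j$ for all $j$. Let
$Y=x-X(t)$, where $\dot X\ge h^{-2}+c_*$, and set
\[
\|v\|_Y=\|e^{-\lambda Y}v\|,\qquad\|v\|_{1,Y}=\|v\|_Y+\|\nabla v\|_Y.
\]

\begin{lemma}[Virial inequality]\label{virial}
Let $\Psi=e^{-2\lambda Y}$ or $\Psi=\pi-\arctan(\lambda Y)$. If
$\pa_tv=h^{-2}\nabla v+f$, then
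\[
\frac d{dt}\la\Psi v,v\ra\ge b\big\la|\Psi'|,\,v^2+(\nabla v)^2
+h^{-2}\big(v+v(\cdot+\tfrac h2)\big)^2\big\ra+2\la\Psi v,f\ra.
\]
In particular, if $f=\nabla f_1+f_2$, then
\begin{equation}\label{vir}
\frac d{dt}\|v\|_Y^2\ge b\|v\|_{1,Y}^2-C\big(\|f_1\|_Y^2+\|f_2\|_Y^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Summation by parts gives
\[
2\la\Psi v,\nabla v\ra=h^{-1}\big\la\Psi-\Psi(\cdot+\tfrac h2),
\big(v+v(\cdot+\tfrac h2)\big)^2\big\ra-\la|\nabla\Psi|,v^2\ra.
\]
We have $|\nabla\Psi|\le(1+C\lambda^2h^2)|\Psi'|$ and
$\pa_t\Psi\ge(h^{-2}+c_*)|\Psi'|$. Finally, $h\nabla v$ is the difference of
two consecutive values of $v+v(\cdot+\frac h2)$.
\end{proof}

Now let $c$ be one of the $c_j$, and let $\bQ=(Q,P)=\bQ_{h,c}(Y)$. For
$v=(\rho,\eta)$, put
\[
\cL v=h^{-2}\nabla v+\nabla(N'(Q)\rho),\qquad
\chi_1=\pa_Y\bQ,\qquad\chi_2=\pa_c\bQ,\qquad
\ell_iv=\la\nabla^{-1}\chi_i,v\ra,
\]
where $\nabla^{-1}\chi_i$ is normalized to vanish at $+\infty$. The function
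$\nabla^{-1}\chi_1=-(1+h^2c)^{-1}(\bQ+h^2N(Q))$ decays at both ends. By
skew-adjointness and \eqref{sol},
\[
\ell_1\chi_1=0,\qquad
\ell_2\chi_1=-\ell_1\chi_2\longrightarrow\pa_c\|Q_{0,c}\|_{L^2}^2>0
\quad(h\to0).
\]
So the projection $\Pi$ onto $\ker\ell_1\cap\ker\ell_2$ along $\chi_1,\chi_2$
is bounded for $\|\cdot\|_Y$, uniformly in $h$. If $X=(h^{-2}+c)s+x_0$, then
$\pa_s\chi_1=\cL\chi_1$ and $\pa_s\chi_2=\cL\chi_2+\chi_1$. Consequently,
\begin{equation}\label{sec}
\pa_sv=\cL v+f\quad\Longrightarrow\quad
\frac d{ds}\ell_1v=\ell_1f,\qquad\frac d{ds}\ell_2v=\ell_1v+\ell_2f,
\end{equation}
and $\Pi$ commutes with the linear flow.

The next lemma is the decay estimate of \cite{FP2}; see also \cite{HW,Mi1}. We
include a proof because we need constants independent of $h$.

\begin{lemma}\label{decay}
Let $X=(h^{-2}+c)s+x_0$ and let $h$ be small. If $\pa_sv=\cL v$ and $\Pi v=v$,
then $\|v(s_0)\|_Y\ls e^{-b(s_1-s_0)}\|v(s_1)\|_Y$ for $s_0\le s_1$.
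\end{lemma}

\begin{proof}
We use the theorem of Pego and Weinstein \cite{PW} (also
\cite[Theorem~1.2]{Mi1}), with space and time reversed. It states that
solutions of
\begin{equation}\label{linkdv}
\pa_s\bar v=\pa_Y\big(c\bar v-\tfrac1{24}\pa_Y^2\bar v
-\tfrac12Q_{0,c}\bar v\big)
\end{equation}
that are orthogonal to $Q_{0,c}$ and $\int_Y^\infty\pa_cQ_{0,c}$ decay
exponentially in $L^2(e^{-2\lambda Y}dY)$ as $s$ decreases.

By \eqref{vir}, the lattice flow is uniformly bounded on bounded backward time
intervals. It therefore suffices to find $\tau$ such that
$\|v(0)\|_Y\le\frac12\|v(\tau)\|_Y$ for small $h$ and all $x_0$. Take any
sequence $h\to0$ and solutions with $\Pi v=v$ and $\|v(\tau)\|_Y=1$. By
Lemma~\ref{virial}, the piecewise linear interpolants of $\rho$ and $\eta$, as
functions of $(s,Y)$, are bounded in $L^2(0,\tau;H^1_{\rm loc})$. Their sum
tends to zero in $L^2_{\rm loc}$. For a test function $\phi(Y)$,
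\[
\frac d{ds}\la v,(\phi,-\phi)\ra=\la v,(\tilde\phi,-\tilde\phi)\ra
+\la N'(Q)\rho,\nabla\phi\ra,\qquad
\tilde\phi=h^{-2}(\nabla\phi-\phi')-c\phi'.
\]
By the Aubin--Lions lemma, a subsequence of $(\rho,\eta)$ converges in
$L^2_{\rm loc}$ to $(\bar v,-\bar v)$. The limit is a weak solution of
\eqref{linkdv} that is bounded in the weighted space and satisfies both
orthogonality conditions. Its weighted norm at $s=\tau$ is $O(1)$,
independently of $\tau$. Such solutions are unique, by Duhamel's formula and
the smoothing of the Airy flow in the weighted space. So the theorem applies
to $\bar v$. Using \eqref{vir} again, and the decay of $Q$, we get
\[
\limsup_{h\to0}\|v(0)\|_Y^2\le e^{-b\tau}
+C\int_0^\tau e^{-bs}\|e^{-\lambda Y}Q_{0,c}\bar v(s)\|_{L^2}^2\,ds
\le Ce^{-b'\tau}
\]
with $b'>0$. This is less than $\frac14$ for large $\tau$.
\end{proof}

We next allow the position to vary. Let $X=(h^{-2}+c)t+x_0+\gamma(t)$ with
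$|\dot\gamma|\le h$, and suppose that
\begin{equation}\label{mod}
\pa_tv=\cL v+\dot\gamma\chi_1+\nabla F.
\end{equation}
Introduce the time $s=t+\gamma/(h^{-2}+c)$. Then
$\pa_tv=\dot s\cL v+\dot\gamma\chi_1+\nabla\hat F$, where
\[
\hat F=F-\frac{\dot\gamma}{1+h^2c}\big(v+h^2N'(Q)\rho\big).
\]
By \eqref{sec},
\begin{equation}\label{ell}
\frac d{dt}\ell_1v=-\la\chi_1,\hat F\ra,\qquad
\frac d{dt}\ell_2v=\dot s\,\ell_1v+\dot\gamma\,\ell_2\chi_1
-\la\chi_2,\hat F\ra.
\end{equation}
The first identity needs only $v,F\in\ell^2$.

\begin{proposition}\label{one}
If $v$ solves \eqref{mod} in the weighted space, $v(T)=0$ and
$\ell_2v\equiv0$, then for small $h$
\[
\int_t^T\big(\|v\|_{1,Y}^2+\dot\gamma^2\big)
\ls\int_t^T\big(\|F\|_Y^2+|\ell_1v|^2\big).
\]
\end{proposition}

\begin{proof}
Let $\tilde v=(\tilde\rho,\tilde\eta)$ solve
$\pa_s\tilde v=h^{-2}\nabla\tilde v+\dot s^{-1}\nabla\hat F$ with zero final
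value. By \eqref{vir}, $\int\|\tilde v\|_{1,Y}^2\ls\int\|\hat F\|_Y^2$. The
difference $v-\tilde v$ solves the linearized equation with source
$\dot s^{-1}\dot\gamma\chi_1+\nabla(N'(Q)\tilde\rho)$. Since $\Pi\chi_1=0$,
Lemma~\ref{decay} and Young's inequality give
$\int\|\Pi v\|_Y^2\ls\int\|\hat F\|_Y^2$. Moreover,
$\|v\|_Y\ls\|\Pi v\|_Y+|\ell_1v|$, and \eqref{ell} gives
$|\dot\gamma|\ls|\ell_1v|+\|\hat F\|_Y$. Because
$\|\hat F-F\|_Y\ls h\|v\|_Y$, this proves the estimate with $\|v\|_Y$ on the
left. Applying \eqref{vir} to \eqref{mod} then controls $\nabla v$.
\end{proof}

\section{KdV approximation for all positive times}\label{s6}

\subsection{Backward construction}
Fix $M\ge C_*+5$ and the corresponding approximate solution.

\begin{proposition}\label{back}
There is $T_0$ such that, for small $h$ and every $T>T_0$, \eqref{FPUT} has a
solution $u^T$ on $[T_0,T]$ with
\[
\Big\|u^T(t)-\bU(t)-\sum_j\bQ_j(t)\big|_{\gamma=0}\Big\|
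\ls h^{2-\eps}t^{-3/4},
\]
uniformly in $T$.
\end{proposition}

\begin{proof}
The constants in this proof do not depend on $T_0\ge T_1$.

\step{Step 1. Decomposition.}
We look for a solution $u=\bU+\sum_j\bQ_j+v$ with shifts $\gamma_j(t)$, where
$v=v_0+\sum_jv_j$ and $v_0=\nabla\zeta$. Let $\rho$ and $\rho_i$ be the
strains of $v$ and $v_i$, and set
\[
\mu=\int_0^1N'\Big(U+\sum_jQ_j+s\rho\Big)ds-n-\sum_jN'(Q_j).
\]
By \eqref{pot}, $u$ solves \eqref{FPUT} provided that
\begin{align}
\pa_t\zeta&=h^{-2}\nabla\zeta+(n+\mu)\rho_0-\cR,\label{e0}\\
\pa_tv_j&=\cL_jv_j+\dot\gamma_j\chi_{1,j}
+\nabla\big\{(n+\mu)\rho_j+N'(Q_j)(\rho-\rho_j)+\cG_j\big\}.\label{ej}
\end{align}
Here a subscript $j$ marks the objects attached to $\bQ_j$. We determine
$\dot\gamma_j$ by requiring $\frac d{dt}\ell_{2,j}v_j=0$. By \eqref{ell}, this
is a linear equation for $\dot\gamma_j$ with coefficient
$\ell_{2,j}\chi_{1,j}+O(\|v_j\|)$, and
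\begin{equation}\label{gdot}
|\dot\gamma_j|\ls h^2+\sum_{i\ge0}\|v_i\|.
\end{equation}
We obtain an ordinary differential equation in the Banach space where
$\|\zeta\|$, $\|v_j\|$ and $\|v_j\|_{Y_j}$ are finite. We solve it backward
from $\zeta=0$, $v_j=0$, $\gamma=0$ at time $T$. The solution continues as
long as $\gamma$ and the $\|v_i\|$ stay small, because the other norms then
obey linear differential inequalities.

On an interval of existence $[t_0,T]$ with $t_0\ge T_0$, let
$[f]=\sup_tt^{5/4}\|f\|_{L^2(t,T)}$. Define $D=\sum_{i\ge0}D_i$, where
\[
D_0=\sup_tt^3\|v_0\|,\qquad
D_j=\sup_tt^{5/4}\|v_j\|
+\big[\|v_j\|_{1,Y_j}+\|v_j\|_{\rm loc}+|\dot\gamma_j|\big].
\]
Here $\|v\|_{\rm loc}^2=\sum_Y\la(1+Y^2)^{-1},v^2+(\nabla v)^2\ra$, and $Y$
runs over all the $Y_j$ and the two functions $y_\pm-t$. We assume
$D\le h^{3/2}$ and prove $D\ls h^{2-\eps}$. Put $\theta=T_0^{-1/8}$.

By \eqref{gdot}, $|\dot\gamma_j|\le h$. The Cauchy--Schwarz inequality on
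dyadic intervals gives $|\gamma_j|\ls Dt^{-3/4}$. Since $N'''=O(h^2)$,
\begin{equation}\label{mu}
|\mu|\ls|\rho|+|g|+h^2\sum_j|Q_j|\Big(|U-g|+\sum_{l\ne j}|Q_l|\Big)
\ls h\,t^{-5/4}.
\end{equation}

\step{Step 2. The remainder $v_0$.}
By \eqref{mu}, $\|\mu\rho_0\|+\|\nabla(\mu\rho_0)\|\ls t^{-5/4}\|v_0\|$. We
apply Propositions~\ref{rad} and \ref{approx}(3) to \eqref{e0}, and then
Gronwall's inequality to $t^{C_*}\|v_0\|$. This gives
$\|v_0\|\ls(h^{2-\eps}+D)t^{-4}$, so
\begin{equation}\label{D0}
D_0\ls h^{2-\eps}+\theta D.
\end{equation}

\step{Step 3. Waves reaching the $j$-th soliton.}
Write $l\prec j$ if the solitons $l$ and $j$ have the same direction and
$c_l<c_j$. If $l\ne j$ and $l\not\prec j$, then $Y_l\le-bt$ wherever
$|Y_j|\le bt$, for large $t$. In that case
\[
\|e^{-\lambda|Y_j|}v_l\|\ls e^{-bt}\big(\|v_l\|+\|v_l\|_{Y_l}\big).
\]
For $l\prec j$ we use $\|v_l\|_{\rm loc}$ instead. Thus
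$Z_j=h^2t^{-15/8}+\sum_{i\ge0,\,i\ne j}\|e^{-\lambda|Y_j|}v_i\|$ satisfies
\begin{equation}\label{Z}
[Z_j]\ls h^2+\theta D+\sum_{l\prec j}D_l.
\end{equation}
By \eqref{sol} and $g\in h^2\cM^2$,
\begin{equation}\label{Z2}
\big\|e^{\lambda|Y_j|}\big(N'(Q_j)(\rho-\rho_j)+\cG_j\big)\big\|
+|\ell_{1,j}(v-v_j)|\ls Z_j.
\end{equation}

\step{Step 4. The neutral mode.}
We estimate $\ell_{1,j}$ on the whole remainder $v$. This function solves
\eqref{mod} for the $j$-th soliton with
\[
F=\Big(n+\mu+\sum_{l\ne j}N'(Q_l)\Big)\rho+\sum_l\cG_l-\cR
+\sum_{l\ne j}\dot\gamma_l\nabla^{-1}\chi_{1,l}.
\]
By \eqref{ell}, \eqref{mu} and Proposition~\ref{approx},
\[
\Big|\frac d{dt}\ell_{1,j}v+\la\chi_{1,j},\cG_j\ra\Big|
\ls\big(t^{-5/4}+|\dot\gamma_j|\big)\|e^{-\lambda|Y_j|}v\|
+e^{-bt}|\dot\gamma|+(h^{2-\eps}+D)t^{-4}.
\]
The integral of the right side over $[t,T]$ is $O((h^{2-\eps}+D)t^{-2})$.

The term $\cG_j$ decays too slowly to be integrated in absolute value. Let
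$g_j(t)$ be the value of $g$ at the unshifted center of the soliton. Since
$g\in h^2\cM^2$, we have $|g_j|+t|\dot g_j|\ls h^2t^{-15/8}$, and
\[
\la\chi_{1,j},\cG_j\ra=g_j\,\la\pa_YQ_j,N'(Q_j)\ra+O(h^2t^{-23/8}).
\]
By the chain rule,
\[
\la\pa_YQ_j,N'(Q_j)\ra=-\frac1{h^{-2}+c_j}\,\frac d{dt}\la N(Q_j),1\ra
+O(h^2|\dot\gamma_j|).
\]
Integrating by parts in time, we conclude that
$|\ell_{1,j}v|\ls h^{2-\eps}t^{-15/8}+Dt^{-2}$. Hence
$[\ell_{1,j}v]\ls h^{2-\eps}+\theta D$.

Now apply Proposition~\ref{one} to \eqref{ej}. Using \eqref{Z}, \eqref{Z2} and
$|n+\mu|\ls t^{-1/2}$, we get
\begin{equation}\label{wt}
\big[\|v_j\|_{1,Y_j}+|\dot\gamma_j|\big]
\ls h^{2-\eps}+\theta D+\sum_{l\prec j}D_l.
\end{equation}

\step{Step 5. Unweighted norms.}
Apply Lemma~\ref{virial} to \eqref{ej} with the bounded weight, for each $Y$
in the definition of $\|\cdot\|_{\rm loc}$, and add. In the source terms, move
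$\nabla$ onto $\Psi v_j$.

The terms containing $\chi_{1,j}$, $N'(Q_j)$ or $\cG_j$ are localized. By
\eqref{Z2}, they are $O(\|v_j\|_{1,Y_j}^2+\dot\gamma_j^2+Z_j^2)$. On the cones
$e^{-\lambda Y_j}\ge1$, so there the term with $n$ is
$O(\|v_j\|_{1,Y_j}^2)$. Outside the cones it is
$O(t^{-1}\|v_j\|_{\rm loc}^2)$, by Proposition~\ref{approx}(1). The term with
$\mu$ is $O(t^{-5/4}\|v_j\|^2)$, by \eqref{mu}. Integrating over $[t,T]$ and
using \eqref{Z} and \eqref{wt}, we find
\begin{equation}\label{Dj}
D_j\ls h^{2-\eps}+\theta D+\sum_{l\prec j}D_l.
\end{equation}

\step{Step 6. Conclusion.}
Induction along $\prec$ in \eqref{Dj}, together with \eqref{D0}, gives
$D\le C(h^{2-\eps}+\theta D)$. Fix $T_0$ so that $C\theta\le\frac12$. Then
$D\le2Ch^{2-\eps}\le\frac12h^{3/2}$ for small $h$, because $\eps<\frac12$.
Since $D$ is continuous in $t_0$ and vanishes at $t_0=T$, the solution and
this bound extend to $[T_0,T]$. The proposition follows from
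$\|v\|\ls Dt^{-5/4}$ and $|\gamma|\ls Dt^{-3/4}$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a small $h$. The functions $u^T$ and $\pa_tu^T$ are bounded in $\ell^2$,
uniformly in $T$. Along a sequence $T\to\infty$, the $u^T$ converge at every
lattice site, locally uniformly in $t\ge T_0$. The limit $u_h$ solves
\eqref{FPUT} and is bounded in $\ell^2$, hence it is $C^1$ with values in
$\ell^2$. By Fatou's lemma, it satisfies the bound of Proposition~\ref{back}.
With Proposition~\ref{approx}(2), this proves \eqref{main1} and \eqref{main2}
for $t\ge T_0$.

It remains to continue $u_h$ to $[0,T_0]$. Let
$\hat\sigma=\sum_\pm\sigma^\pm(t,y_\pm)$, with $\sigma^\pm$ from (S2). On this
fixed interval,
$\bU[\hat\sigma]=\sum_\pm(1,\mp1)w_h^\pm+O(h^2)$ in $\ell^2$, and
\[
\|\cP_h\hat\sigma-N(\nabla^2\hat\sigma)\|_{H^1}\ls h^2+(1+t/h^2)^{-2}.
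\]
The last term comes from $w^+w^-$, and its time integral is $O(h^2)$. Let $E$
be the energy in \eqref{dE} for $v=u_h-\bU[\hat\sigma]$ and
$n=N'(\nabla^2\hat\sigma)$. Then $E(T_0)^{1/2}\ls h^{2-\eps}$ and
\[
\Big|\frac{dE}{dt}\Big|\ls E+h^{-3/2}E^{3/2}
+\big(h^2+(1+t/h^2)^{-2}\big)E^{1/2}.
\]
Gronwall's inequality and continuity give $E^{1/2}\ls h^{2-\eps}$ on
$[0,T_0]$. This completes the proof of \eqref{main1} and \eqref{main2}.

If there are no solitons, then
$\|\cA_h-\cA_0\|_{L^\infty}\ls t^{-1/2}\min(1,h^2t)\le h$. The error in
\eqref{main1} is $O(h^{3/2-\eps})$ in $\ell^\infty$. This proves
\eqref{main3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{L2}]
By Lemma~\ref{dense}, there are admissible $w_{0,i}^\pm\to w_0^\pm$ in $L^2$.
Apply Theorem~\ref{main} to the $i$-th pair with $\eps=\frac14$. Choose
$h_i\downarrow0$ such that the following holds for $h\le h_i$: the theorem
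applies, its bound $Ch^{7/4}$ is at most $h$, and sampling and interpolating
$w_{0,i}^\pm$ produces an $L^2$ error of at most $1/i$. Use the $i$-th pair
for $h_{i+1}<h\le h_i$.
\end{proof}

\appendix
\section{Density of admissible profiles}\label{app}

\begin{lemma}\label{dense}
Admissible profiles are dense in $L^2(\R;\R)$.
\end{lemma}

\begin{proof}
It suffices to approximate a real $w_0\in C_c^\infty(\R)$. Its reflection
coefficient $R$ is smooth and rapidly decreasing, with $|R(k)|<1$ for $k\ne0$
\cite{DT}. Let $\phi\in C_c^\infty(\R)$ be even, with $0\le\phi\le1$ and
$\phi=1$ near $0$. For large $n$, let $w_n$ be the admissible profile with
reflection coefficient $(\phi(k/n)-\phi(nk))R(k)$ and with the same $\kappa_j$
and $\Gamma_j$. By \eqref{trace}, $\|w_n\|_{L^2}\le\|w_0\|_{L^2}$. So it
suffices to prove weak convergence. This follows if the antiderivatives
\eqref{march} converge for each $y$.

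Fix $y$. The kernels satisfy $F_n-F\to0$ uniformly and in $L^2$, so we need
only the strong convergence of $(1+\bH_n)^{-1}$. Let $\mathbb K_n$ be the
operator on $L^2(0,\infty)$ with kernel
$\frac1{2\pi}\int\phi(nk)e^{ik(s+s')}dk$. The norm of such an operator is at
most the supremum of its symbol, and constant symbols give zero. Hence
$\|\mathbb K_n\|\le\frac12$, $\mathbb K_n\to0$ strongly, and
$\|\bH_n-\bH+R(0)\mathbb K_n\|\to0$. Since $\bH$ is compact,
$\|\mathbb K_n\bH\|\to0$. Therefore
\[
1+\bH_n=(1-R(0)\mathbb K_n)(1+\bH)+o(1)
\]
in operator norm. As $|R(0)|\le1$, the inverses are uniformly bounded and
converge strongly to $(1+\bH)^{-1}$.
\end{proof}

\end{document}
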